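\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\A}{\mathbf{A}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fl}{\mathbf{F}_\ell}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\MGL}{\mathbf{MGL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\Hss}{H^{\star,\star}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\Sing}{Sing}
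\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{corollary1}[subsection]{Corollary}
\newtheorem{proposition1}[subsection]{Proposition}
\newtheorem{lemma1}[subsection]{Lemma}

\title{Unstable operations on the motivic cohomology\\ of smooth varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sur un corps de caractéristique $\ell$, toute transformation naturelle entre
groupes de cohomologie motivique modulo $\ell$ des variétés lisses provient
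d'un morphisme d'espaces d'Eilenberg--Mac Lane. On ne suppose ni stabilité ni
additivité, et les bidegrés sont quelconques. Les seules relations
supplémentaires proviennent de l'annulation de $H^{c,d}$ pour $c>2d$. Lorsque
$\ell$ est inversible, le même énoncé est établi dans un domaine explicite de
bidegrés.
\end{abstract}

\begin{abstract}
Over a field of characteristic $\ell$, every natural transformation between
mod $\ell$ motivic cohomology groups of smooth varieties comes from a morphism
of Eilenberg--Mac Lane spaces. Neither stability nor additivity is assumed,
and the bidegrees are arbitrary. The only additional relations come from the
vanishing of $H^{c,d}$ for $c>2d$. When $\ell$ is invertible, the same
statement is proved in an explicit range of bidegrees.
\end{abstract}

\tableofcontents

\bigskip

Let $k$ be a field and $\ell$ a prime number. We write $H^{a,b}$ for motivic
cohomology with coefficients in $\Fl$, and $K^{a,b}$ and $\HH$ for the space
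and the spectrum which represent it. In characteristic zero, Riou
\cite[Théorème~6.2]{riou} shows that an endomorphism of $\HH$ is determined by
the stable operation which it induces. Together with Voevodsky's theorem
\cite{voevodsky-em}, this identifies both endomorphisms and stable operations
with the Steenrod algebra. Hoyois, Kelly and Østvær \cite{hko} extended this
to all fields in which $\ell$ is invertible, and Bachmann and Hopkins
\cite{bh} computed the Steenrod algebra in characteristic $\ell$.

These results concern operations which are natural on all motivic spaces. By
the Yoneda lemma, such an operation on $H^{a,b}$ is a cohomology class of
$K^{a,b}$. Here we ask for naturality on smooth varieties only, and we also
drop stability. Let $\Op_{a,b}^{c,d}$ be the group of natural transformations
$H^{a,b}\to H^{c,d}$ of functors of \emph{sets} on smooth separated
$k$-schemes of finite type. By Jouanolou's trick, affine schemes give the same
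group. Call $c-2d$ the \emph{Chow degree} of the bidegree $(c,d)$. A smooth
scheme has no cohomology in positive Chow degree. Hence, if $I$ is the ideal
generated by the classes of positive Chow degree, there is a ring homomorphism
\[\Hss(K^{a,b})/I\longrightarrow \Op_{a,b}^{\star,\star}\;.\]
We take $b\geq1$ and $a\leq 2b$, since otherwise the functor $H^{a,b}$ is zero
or constant. Our main result (Theorem~\ref{main}) is that \emph{this map is an
isomorphism when $k$ has characteristic $\ell$}. When $\ell$ is invertible, we
prove that it is bijective in bidegree $(c,d)$ if $a\leq b$, or $a=2b$, or
$d<\ell b$. We do not settle the remaining case, in which $\ell$ is
invertible, $b<a<2b$ and $d\geq \ell b$.

The closest earlier result on smooth varieties is Vishik's classification
\cite{vishik1,vishik2} of the operations whose source is a Chow group
($a=2b$). It assumes characteristic zero and uses resolution of singularities.
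Our starting point is instead Riou's treatment of operations on $K_0$
\cite{riou-rr}, which uses that the representing space is a filtered colimit
of smooth schemes. In general $K^{a,b}$ is not such a colimit, because $I$ can
be nonzero. We cover it by a space which is one, and then descend.

Section~\ref{s1} gives criteria for a space to be a colimit of smooth schemes
in the strong sense that we need. It uses the dilation argument from Quillen's
patching theorem \cite{quillen} and is in the spirit of \cite{ahw}.
Section~\ref{s2} applies these criteria to the spaces of algebraic cobordism.
We start from the Zariski-local models of Elmanto, Hoyois, Khan, Sosnilo and
Yakerson \cite{ehksy}, and use a derived version of classical linkage. These
spaces play the part of Wilson's spaces \cite{wilson} in topology.

Section~\ref{s3} collects facts on motives of infinite loop spaces. This is
where \cite{voevodsky-em,hko,bh} are used. Section~\ref{s4} carries out the
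descent; as in \cite{bh}, we treat the Chow degree as a homological degree.
Section~\ref{s5} returns to the endomorphisms of $\HH$.

\section{Ind-smooth spaces}\label{s1}

In Sections~\ref{s1} to~\ref{s3} and in the appendix, $k$ is perfect.
Presheaves take values in spaces, and limits and colimits are homotopy limits
and colimits. We put $(\Sing F)(X)=|F(X\times\Delta^\bullet)|$. We do not
distinguish a motivic space from its restriction to smooth affine schemes.

\subsection{Definitions}

Let $S$ be a smooth affine $k$-scheme. Let $\cC_S$ be the category of smooth
affine $k$-schemes with an arbitrary morphism to $S$. When $S$ is not
mentioned, it is $\Spec k$.

\begin{definition}
An $\A^1$-invariant presheaf $G$ on $\cC_S$ is \emph{ind-smooth} if it is a
filtered colimit of presheaves $\Sing A$ with $A\in\cC_S$.
\end{definition}

The $\A^1$-invariant presheaves are the presheaves on a localization of
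$\cC_S$, and the $\Sing A$ are the representable ones. So $G$ is ind-smooth if
and only if every morphism to $G$ from a finite colimit of these factors
through one of them.

Let $\partial\square^n$ be the union of the faces $s_i=0$ and $s_i=1$ of
$\square^n=\A^n$.

\begin{definition}
A \emph{cubical complex} over $S$ is a presheaf of sets on $\cC_S$ obtained by
attaching finitely many cells $X\times\square^n$ along
$X\times\partial\square^n$, with $X\in\cC_S$. An $\A^1$-invariant presheaf $G$
is \emph{admissible} over $S$ if every morphism from a cubical complex to $G$
factors through an object of $\cC_S$.
\end{definition}

Over $k$, admissibility is preserved by retracts, finite products and filtered
colimits, and it implies admissibility over every $S$. The double mapping
cylinder of two morphisms of cubical complexes, formed with the interval
$\A^1$, is a cubical complex.

\begin{lemma}\label{adm-ind}
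An admissible presheaf is ind-smooth.
\end{lemma}

Every presheaf is a colimit of representables indexed by a poset
\cite[\S4.2.3]{htt}. It is therefore a filtered colimit of such colimits
indexed by finite posets. Adding a maximal element $i$ to a finite poset
changes the colimit by a pushout along $\colim_{j<i}X_j\to X_i$. Replacing
these pushouts in turn by double mapping cylinders gives an $\A^1$-equivalent
cubical complex. Thus a morphism from a compact $\A^1$-invariant presheaf to
$G$ factors through $\Sing C$ for a cubical complex $C$, hence through some
$\Sing A$.

\subsection{A criterion for admissibility}

\begin{definition}
A presheaf $F$ on all affine $S$-schemes is \emph{excisive} if
$F(\emptyset)$ is contractible, if $F$ takes filtered colimits of rings to
colimits, and if it preserves fibre products of rings
$R_1\times_{R_{12}}R_2$ with $R_1\to R_{12}$ surjective.
\end{definition}

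For $E\in\SH(k)$, the presheaf $X\mapsto\Map(\one_X,E_X)$ extends
$\Omega^\infty E$. It is an $\A^1$-invariant Zariski sheaf, and it is excisive
by continuity and \cite{ehik}. By induction on the number of faces, the value
of an excisive presheaf on a union of faces is the same whether the union is
taken in schemes or in presheaves.

Let $f,g$ generate the unit ideal of $R=\OO(S)$. Let $T$ be the affine scheme
obtained by gluing $S_f$ and $S_g$ to $S_{fg}\times\A^1$ at $t=0$ and $t=1$.
Then
\begin{equation}\label{dilation}
T=\lim_N T_N,\qquad T_N=\{f^Nx+g^Ny=1\}\simeq S\times\A^1,\qquad t=g^Ny\;.
\end{equation}
Indeed, over $S_f$ this says that $R_f\oplus tR_{fg}[t]$ is the colimit of the
rings $R_f[y]$ along $y\mapsto gy$, and the situation over $S_g$ is symmetric.

For $n\geq0$ and $m\geq1$, let $B_{n,m}\subset\square^n\times\A^m$ be the open
box with equation $t_1\cdots t_m\prod_i s_i(1-s_i)=0$.

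\begin{proposition}\label{criterion}
Let $F$ be an excisive presheaf on affine $k$-schemes. Suppose that:
\begin{enumerate}
\item[(a)] every point of $F$ over an affine scheme of finite type is pulled
back from a smooth affine scheme;
\item[(b)] for $X$ smooth and affine,
$F(X\times\square^n\times\A^m)\to F(X\times B_{n,m})$ is surjective on $\pi_0$.
\end{enumerate}
Then $\Sing F$ is admissible, and it agrees with its Zariski sheafification on
smooth affine schemes.
\end{proposition}

A horn in $\Delta^m\simeq\A^m$ is the union of the coordinate hyperplanes. So
(b) says that
\[F(X\times\square^n\times\Delta^\bullet)\to
F(X\times\partial\square^n\times\Delta^\bullet)\]
is a Kan fibration of simplicial spaces. Geometric realization preserves
pullbacks along Kan fibrations \cite[\S A.5]{sag}. By induction on cells, every
cubical complex $C$ therefore satisfies
\begin{equation}\label{realization}
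|\Map(C\times\Delta^\bullet,F)|\simeq\Map(C,\Sing F)\;.
\end{equation}
In particular, a morphism $C\to\Sing F$ lifts to $F$. Write
$C=C'\cup(X\times\square^n)$, and suppose by induction that $C'\to F$ factors
through a smooth affine scheme $A'$. By excision, $C\to F$ factors through the
affine scheme obtained by gluing $X\times\square^n$ to $A'$ along
$X\times\partial\square^n$. It then factors through an affine scheme of finite
type, and by (a) through a smooth one.

For the second assertion, apply \eqref{realization} to
$C=S_f\cup(S_{fg}\times\A^1)\cup S_g$. The left side is $(\Sing F)(T)$, which
is $(\Sing F)(S)$ by \eqref{dilation}. Thus $\Sing F$ satisfies affine Zariski
excision, and we conclude by \cite[\S3]{ahw}.

\subsection{Gluing}

\begin{proposition}\label{gluing}
Let $G$ be an excisive, $\A^1$-invariant Zariski sheaf on affine $S$-schemes.
If $G$ is admissible over each member of a cover of $S$ by principal open
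subsets, then it is admissible over $S$.
\end{proposition}

It suffices to treat a cover $S=S_f\cup S_g$. This case, applied over the
principal opens of $S$, shows that the functions $f$ for which $G$ is
admissible over $S_f$ form an ideal.

Let $C\to G$ be a morphism from a cubical complex. Factor $C_f\to G$ through
some $A_1\in\cC_{S_f}$. The double mapping cylinder $D$ of
$(A_1)_g\leftarrow C_{fg}\to C_g$ is a cubical complex over $S_g$ and maps to
$G$. Factor this map through some $A_2\in\cC_{S_g}$. At each of these two steps
we may replace $A_i$ by the total space of a vector bundle, so that its
cotangent bundle is free. We may also replace $A_2$ by $A_2\times\A^r$, using a
closed immersion $(A_1)_g\to\A^r$ extended linearly along the cylinder and by
zero on $C_g$. Thus we may assume that $(A_1)_g\to(A_2)_f$ is a closed
immersion with free conormal bundle. We now use the following lemma.

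\begin{lemma}\label{dilatation}
The ring $R=\OO(A_1)\times_{\OO((A_1)_g)}\OO((A_2)_f)$ is an increasing union
of $\OO(S_f)$-subalgebras $R_m$ which are smooth over $k$ and satisfy
$R_m[1/g]=\OO((A_2)_f)$.
\end{lemma}

The components of $A_1$ on which $g=0$ give a direct factor of $R$, so we may
assume that there are none. Let $J$ be the ideal of $(A_1)_g$ in $(A_2)_f$.
Choose a finitely generated $\OO(S_f)$-subalgebra $R^0\subset R$ which surjects
onto $\OO(A_1)$ and satisfies $R^0[1/g]=R[1/g]$. Choose generators
$t_1,\dots,t_n,u_1,\dots,u_s$ of $J$ such that the $t_i$ give a basis of
$J/J^2$ and the $u_j$ lie in $J^2$. Put $R_m=R^0[t_i/g^m,u_j/g^m]$.

A given element of $J$ lies in $g^{m-e}R_m$, and a given element of $J^2$ lies
in $g^{2m-e}R_m$, with $e$ independent of $m$. Hence $R=R^0+J$ is the union of
the $R_m$. For large $m$, the ideal $J\cap R^0$ and the elements $u_j/g^m$ lie
in $g^2R_m$. Then $R_m/g^2$ is a quotient of $\OO(A_1\times\A^n)$. So at a
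closed point where $g$ vanishes, the embedding dimension of $R_m$ is at most
$\dim A_1+n=\dim A_2$. Since $(A_2)_f$ is dense in $\Spec R_m$, this point is
regular. This proves the lemma.

\medskip

Glue $\Spec R_m$ and $A_2$ along $(A_2)_f$. The result $Y_m$ is affine over
$S$, so it belongs to $\cC_S$. The hypotheses on $G$ give
\[\colim_m G(Y_m)\simeq G(A_1)\times_{G((A_1)_g)}G(A_2)\;.\]
Our two points of $G$ therefore come from some morphism $Y_m\to G$. Put
$C^\flat=C_f\cup(C_{fg}\times\A^1)\cup C_g$. We have factored the composite
$C^\flat\to C\to G$ through $Y_m$.

Apply \eqref{dilation} to the finitely many cells of $C$. It shows that
$C^\flat\to Y_m$ extends to $C\times_ST_N$ for large $N$. The maps
$C^\flat\to C\times_ST_N\to C$ induce equivalences on $\Map(-,G)$. Composing
with a section of $T_N\to S$ thus factors $C\to G$ through $Y_m$, which proves
Proposition~\ref{gluing}.

\begin{corollary}\label{extension}
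Let $E'\to E\to E''$ be a cofibre sequence in $\SH(k)$ with $E'$ very
effective. If $\Omega^\infty E'$ is admissible and $\Omega^\infty E''$ is
ind-smooth, then $\Omega^\infty E$ is ind-smooth.
\end{corollary}

Write $\Omega^\infty E''=\colim\Sing S_\alpha$. The functor $\Sing$ commutes
with pullback along morphisms of $\A^1$-invariant presheaves. So
$\Omega^\infty E$ is the filtered colimit of the presheaves
$\Sing(\Omega^\infty E\times_{\Omega^\infty E''}S_\alpha)$, and it suffices to
show that these are ind-smooth.

Let $G$ be the presheaf of lifts to $E$ on affine $S_\alpha$-schemes. The
obstruction class in $[S_{\alpha+},\Sigma E']$ vanishes at the generic points,
hence Zariski-locally by Gersten injectivity. Thus $G$ is locally equivalent to
$\Omega^\infty E'$. By Proposition~\ref{gluing} and Lemma~\ref{adm-ind}, it is
ind-smooth over $S_\alpha$. Forgetting the map to $S_\alpha$ and applying
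$\Sing$ preserves colimits and representables, which gives the result.

\subsection{The spaces $K^{b,b}$}

\begin{proposition}\label{diagonal}
For $b\geq1$, the space $K^{b,b}$ is ind-smooth.
\end{proposition}

Suppose that $\ell$ is invertible. By the Beilinson--Lichtenbaum theorem
\cite{voevodsky-bk}, $K^{b,b}$ is the restriction of
$F(X)=\Omega^\infty R\Gamma_{\text{ét}}(X,\mu_\ell^{\otimes b})[b]$. This
presheaf is excisive \cite{bhatt-mathew}. It satisfies condition (b) of
Proposition~\ref{criterion}, because it is $\A^1$-invariant and $B_{n,m}$ is
$\A^1$-contractible. For (a), embed a scheme of finite type in an affine space.
By Gabber's theorem \cite{gabber}, every class extends to an affine étale
neighbourhood.

In characteristic $\ell$, the space $K^{b,b}$ is the sheaf of logarithmic
$b$-forms \cite{geisser-levine}. This case is Proposition~\ref{log}.

\section{The spaces of algebraic cobordism}\label{s2}

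In this section, $k$ is perfect and infinite.

\subsection{Statement}

\begin{theorem}\label{cobordism}
For $n\geq1$ and $i\geq0$, the space $\Omega^\infty\Sigma^{2n+i,n+i}\MGL$ is
admissible.
\end{theorem}

Put $Y=\Gm^i$. For $n\geq0$, let $\cF^n(S)$ be the space of derived schemes
$Z$ which are finite and quasi-smooth of virtual dimension $-n$ over $S$, with
a morphism $Z\to Y$. It is a monoid under disjoint union. By
\cite[\S\S3.3--3.4]{ehksy}, the Zariski sheafification of the group completion
of $\Sing\cF^n$ is $\Omega^\infty(\Sigma^{2n,n}\MGL\wedge Y_+)$. The space in
the theorem is a retract of this one.

The presheaf $\cF^n$ is excisive. Its objects are of finite presentation.
Connective modules patch along the fibre products of rings in question, hence
so do derived algebras, and perfectness can be checked on the two pieces
\cite[\S16.2]{sag}. The conditions on $Z$ are that $\OO_Z$ be perfect over $S$,
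and that its cotangent complex be perfect with prescribed amplitude and rank.
Amplitude and rank are checked at points.

We fix $n\geq1$. It remains to show that $\Sing\cF^n$ is grouplike and that
$\cF^n$ satisfies (a) and (b) of Proposition~\ref{criterion}.

\subsection{Linkage}

Let $S$ be affine of finite type and let $S_0\subset S$ be a closed subscheme.
An object of $\cF^n(S)$ is \emph{principal} if it is the derived zero locus
$V(u)$ of a function $u$ on some $\tZ\in\cF^{n-1}(S)$. Principal objects form a
submonoid.

\begin{lemma}\label{linkage}
Let $Z\in\cF^n(S)$ have restriction $Z_0$ to $S_0$. Let $Z'_0\in\cF^n(S_0)$ be
such that $Z_0\sqcup Z'_0$ is principal. Then $Z'_0$ extends to some
$Z'\in\cF^n(S)$ such that $Z\sqcup Z'$ is principal.
\end{lemma}

Write $Z_0\sqcup Z'_0=V(u_0)\subset\tZ_0$. Let $D=Z\sqcup_{Z_0}\tZ_0$, which is
finite over $S$ and maps to $Y$. We shall enlarge $D$ to an object of
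$\cF^{n-1}(S)$.

\paragraph{The ambient scheme.} Embed $D$ in $P_S$, where $P=Y\times\A^r$. Let
$\cN$ and $\widetilde\cN$ be the conormal bundles of $Z\subset P_S$ and
$\tZ_0\subset P_{S_0}$. A lift of $u_0$ to $P_{S_0}$ gives a decomposition
$\cN|_{Z_0}=\widetilde\cN|_{Z_0}\oplus\OO u_0$. Lift $u_0$ to a section $v'$ of
$\cN$, and let $j_1,\dots,j_s$ generate the ideal of $S_0$. Replace $P$ by
$P\times\A^s$, with the new coordinates zero on $D$. Then
$v=(v',j_1,\dots,j_s)$ is a nowhere vanishing section of the new bundle $\cN$
which extends $u_0$. Since $Z$ is affine, the given splitting extends too.
Gluing the complement of $v$ to $\widetilde\cN$ gives a bundle $\cE$ on $D$
with compatible isomorphisms
\begin{equation}\label{conormal}
\cE|_Z\oplus\OO v\simeq\cN,\qquad \cE|_{\tZ_0}\simeq\widetilde\cN\;.
\end{equation}

Classify $\cE$ by a map from $D$ to a Grassmannian $G\subset\PP^e$. Lift this
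map to the Jouanolou device $J$, the complement of the incidence divisor in
$G\times(\PP^e)^\vee$. Replacing $P$ by $P\times J$ adds a summand $\Omega_J$
to $\cE$. Thus we may assume that $P$ is the complement of an ample divisor $H$
in a smooth projective $k$-variety $\overline P$, and that $\cE$ comes from
$\overline P$. Its rank is $\dim P+n-1$, which exceeds $\dim H$.

\paragraph{The equations.} Let $I_Z$, $I_0$, $\widetilde I$ and $I_D$ be the
derived ideals of $Z\subset P_S$, $Z_0\subset P_{S_0}$,
$\tZ_0\subset P_{S_0}$ and $D\subset P_S$. We have
$I_D=I_Z\times_{I_0}\widetilde I$. The modules $\pi_0I_0$ and $\pi_0\cN$ are
the reductions of $\pi_0I_Z$ modulo the ideals of $S_0$ and of $Z$. Therefore
\[\pi_0I_Z\longrightarrow\pi_0I_0\times_{\pi_0(\cN|_{Z_0})}\pi_0\cN\]
is surjective. Lift $\cE\to\widetilde\cN$ to $\widetilde I$, and then use this
surjectivity. We get $\sigma\colon\cE\to I_D$ inducing \eqref{conormal}. In the
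same way we get $u\in\pi_0I_Z$ inducing $u_0$ and $v$.

Let $\mathfrak a$ be the image of $\pi_0I_D$ in $\OO(P_S)$. Adding an element
of $\mathfrak a\cdot\Hom(\cE,\pi_0I_D)$ to $\sigma$ does not affect
\eqref{conormal}. So the section of $\cE^\vee$ underlying $\sigma$ can be
changed at will by an element of $\mathfrak a^2\cE^\vee$. The scheme
$V(\mathfrak a^2)$ is finite over $S$, hence closed in $\overline P_S$ and
disjoint from $H_S$. For large $m$, a general section of $\cE^\vee(mH)|_H$
vanishes nowhere, by the inequality on the rank and because $k$ is infinite.
By Serre vanishing, we can arrange that $\sigma$ extends to a section of
$\cE^\vee(mH)$ with this restriction to $H_S$. Then $\tZ=V(\sigma)$ is proper
and affine over $S$, so it belongs to $\cF^{n-1}(S)$. It contains $D$.

\paragraph{The residual scheme.} By \eqref{conormal}, the closed immersions
$\tZ_0\to\tZ|_{S_0}$ and $Z\to V(u|_{\tZ})$ are étale, hence open. Write
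$\tZ|_{S_0}=\tZ_0\sqcup\tZ_1$. Since $\tZ_1$ is disjoint from $D$, some
$w\in\pi_0I_D$ equals $1$ on $\tZ_1$. Replace $u$ by $u+w^2(1-u)$. This
changes neither $v$ nor $u|_{\tZ_0}$, and now $u=1$ on $\tZ_1$. We obtain
$V(u|_{\tZ})=Z\sqcup Z'$ with $Z'|_{S_0}\simeq Z'_0$, which proves the lemma.

\medskip

Let $\Li(S)$ be the quotient of the monoid $\pi_0\cF^n(S)$ by the principal
objects. The case $S_0=\emptyset$ of the lemma shows that $\Li(S)$ is a group.
A principal object $V(u)$ is $\A^1$-homotopic to $V(1)=\emptyset$, so
$\Sing\cF^n$ is grouplike. The case $Z=\emptyset$ shows that principal objects
over $S_0$ extend to principal objects over $S$.

\begin{corollary}\label{extend}
Let $U\in\cF^n(S_0)$, and suppose that its class in $\Li(S_0)$ is the
restriction of $z\in\Li(S)$. Then $U$ extends to an object of $\cF^n(S)$ of
class $z$.
\end{corollary}

Since principal objects extend, $z$ has a representative $Z$ whose restriction
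$Z_0$ is the union of $U$ and a principal object. Choose $U'$ with
$U\sqcup U'$ principal. Then $Z_0\sqcup U'$ is principal, so
Lemma~\ref{linkage} extends $U'$ to an object of class $-z$. A second
application extends $U$ to an object of class $z$.

\subsection{End of the proof of Theorem~\ref{cobordism}}

For (a), let $U\in\cF^n(S_0)$ with $S_0$ closed in $\A^r$. Choose $U'$ with
$U\sqcup U'$ principal, and extend this object to $\A^r$. The extension is
finite, so the idempotent defining $U$ lifts over the henselization of $\A^r$
along $S_0$. It therefore lifts over an affine étale neighbourhood of $S_0$.

For (b), put $S=X\times\square^{n'}\times\A^m$ and $B=X\times B_{n',m}$. By
Corollary~\ref{extend}, it suffices to show that $\Li(S)\to\Li(B)$ is
surjective. Order the faces of $B$ as follows:
\[t_1=0,\ \dots,\ t_m=0,\quad s_1=0,\ s_1=1,\quad s_2=0,\ s_2=1,\ \dots\]
For a face $\Phi$, let $B'$ be the union of the earlier faces. There is a
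retraction $\rho\colon S\to\Phi$ with $\rho(B')\subset B'$. For the faces
$t_i=0$ and $s_i=0$, it sets that coordinate to zero. For the face $s_i=1$, it
replaces $(s_i,t_1)$ by $(1,s_it_1)$.

Suppose that $U\in\cF^n(B)$ is empty over $B'$. Then
$\rho^\star(U|_\Phi)\in\cF^n(S)$ is also empty over $B'$, and it agrees with
$U$ over $\Phi$. Both objects, restricted to $B'\cup\Phi$, lie over the open
subscheme $\Phi-B'$, so these restrictions are isomorphic. By
Corollary~\ref{extend}, the difference of their classes in $\Li(B)$ has a
representative which is empty over $B'\cup\Phi$. Going through all the faces,
we reduce any class to zero by subtracting classes from $\Li(S)$.

\section{Motives of infinite loop spaces}\label{s3}

\subsection{Tate objects}

Let $\cD_N$ be the $\infty$-category of effective $\HH$-modules modulo the
$N$-effective ones. It is symmetric monoidal, and it is compactly generated by
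the motives $M(X)=\HH\wedge\Sigma^\infty X_+$ of smooth schemes. The functors
$H^{c,d}$ with $d<N$ factor through it. We write $\tM$ for reduced motives.

Let $\cT_N$ be the thick subcategory generated by the $\Fl(d)$ with
$0\leq d<N$. The slices of its objects are finite sums of objects $\Fl(d)[c]$.
Taking slices defines an exact, conservative, symmetric monoidal functor $\gr$
to weight-graded objects. The homotopy category of its target consists of
finite-dimensional bigraded vector spaces, in weights $<N$. The Chow degree
defines a $t$-structure on this target, for which the tensor product is exact.

A space $G$ is \emph{of Tate type} if $M(G)\in\cT_N$ for all $N$. We then write
$h(G)$ for the bigraded vector space given by $\gr M(G)$ as $N$ varies. An
object of $\cT_N$ is \emph{split} if it is a sum of objects $\Fl(d)[c]$. For
split $M$ and $M'$, every linear map $\gr M\to\gr M'$ lifts. Since $\gr$ is
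conservative, a morphism from a split object which is surjective on $\gr$
restricts to an isomorphism on a partial sum. In particular it has a section,
and its target is split.

\begin{lemma}\label{top}
If $\gr M$ has Chow degrees $\leq e$, then every homogeneous linear form on
$\gr M$ of Chow degree $e$ lifts to a cohomology class of $M$.
\end{lemma}

Extend the form over the lower slices, one at a time. The obstructions lie in
groups $H^{c,d}(k)$ with $c>2d$, which vanish.

\begin{proposition}\label{represent}
Let $G$ be an ind-smooth motivic space of Tate type, and let $L\in\cD_N$. Then
$\Hom(M(G),L)$ is the set of natural transformations
$[-,G]\to\Hom(M(-),L)$ on smooth affine schemes. Moreover, $h(G)$ has Chow
degrees $\leq0$.
\end{proposition}

Write $G=\colim\Sing A_\alpha$. The set of natural transformations is
$\lim\Hom(M(A_\alpha),L)$. The colimit $M(G)$ of the compact objects
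$M(A_\alpha)$ is compact in $\cD_N$, so this ind-system is essentially
constant. This proves the first assertion. It follows that $G$ has no
cohomology in positive Chow degree, and Lemma~\ref{top} gives the second.

\subsection{Known results}\label{known}

We use the following three results.
\begin{enumerate}
\item[(A)] For $b\geq1$, the motive of $K(\Z(b),2b)$ is a sum of objects
$\Fl(d)[c]$ with $c\geq2d$, finitely many for each $d$. If $\ell$ is
invertible, the same holds for $K^{2b,b}$. This is read off from the
computations of \cite{voevodsky-em} in characteristic zero, of \cite{hko} in
positive characteristic different from $\ell$, and of \cite{bh} in
characteristic $\ell$. Replacing $\Z$ by $\Z_{(\ell)}$ does not change these
motives.
\item[(B)] The Hopkins--Morel isomorphism
$\MGL/(x_1,x_2,\dots)\simeq H\Z$ holds, where $x_e$ is a generator of the
Lazard ring in bidegree $(2e,e)$ \cite{hoyois,bh}. Consequently
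\cite{spitzweck}, the slice $s_e\MGL$ is a finite sum of copies of
$\Sigma^{2e,e}H\Z$, and the effective cover $f_e\MGL$ lies in
$\Sigma^{2e,e}\SH(k)^{\mathrm{veff}}$. Hence $\MGL^{c,d}(X)=0$ for $X$ smooth
and $c>2d$.
\item[(C)] If $E\in\Sigma^{N+1,N}\SH(k)^{\mathrm{veff}}$, then
$\tM(\Omega^\infty E)$ is $N$-effective \cite[\S3]{abh}.
\end{enumerate}

\subsection{Fibrations}

A cofibre sequence of very effective spectra gives a principal fibration
$G\to P\to Q$ of infinite loop spaces, and $M(Q)=M(P)\otimes_{M(G)}\one$.

\begin{lemma}\label{fibration}
Suppose that $\tM(G)$ is $1$-effective.
\begin{enumerate}
\item[(1)] $G$ is of Tate type if and only if $BG$ is.
\item[(2)] Suppose that $G$ is of Tate type. Then $P$ is of Tate type if and
only if $Q$ is. If moreover $h(G)$ and $h(Q)$ have Chow degrees $\geq0$, then
so does $h(P)$, and $h(P)\to h(Q)$ is surjective in Chow degree $0$.
\end{enumerate}
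\end{lemma}

Put $R=M(G)$ and $J=\tM(G)$, so that $J^{\otimes N}=0$ in $\cD_N$. The bar
construction gives $M(Q)$ a finite filtration with quotients
$M(P)\otimes J^{\otimes r}[r]$. In particular $\tM(BG)$ has quotients
$J^{\otimes r}[r]$ for $r\geq1$. If $J$ belongs to $\cT_{N-1}$, then the terms
with $r\geq2$ belong to $\cT_N$. This proves (1) by induction on $N$. It also
shows that $Q$ is of Tate type when $G$ and $P$ are.

Conversely, filter $M(P)$ by the objects $M(P)\otimes_RJ^{\otimes_Rr}$, which
vanish for $r\geq N$. Since $J\otimes_R\one=\tM(BG)[-1]$, the quotients are
$M(Q)\otimes(\tM(BG)[-1])^{\otimes r}$. This gives the converse and the bound
on Chow degrees. The surjectivity then follows from the bar filtration.

\begin{corollary}\label{cells}
Let $E$ be an $\MGL$-module with an exhaustive increasing filtration whose
quotients are sums of cells $\Sigma^{c,d}\MGL$ with $c>d\geq1$. Suppose that
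there are finitely many cells for each $d$. Then $\Omega^\infty E$ is of Tate
type. If all cells satisfy $c\geq2d$, then $h(\Omega^\infty E)$ has Chow
degrees $\geq0$.
\end{corollary}

For $E=\Sigma^{2d,d}\MGL$, result (C) lets us replace $E$ by $E/f_NE$. This is
a finite extension of the slices described in (B), so (A) and
Lemma~\ref{fibration}(2) apply. The other cells follow from
Lemma~\ref{fibration}(1). In general, only the finitely many cells with $d<N$
contribute in $\cD_N$, by (C), and we use Lemma~\ref{fibration}(2) again.

\begin{corollary}\label{emtate}
For $a\geq b\geq1$, the space $K^{a,b}$ is of Tate type.
\end{corollary}

The space $K^{2b,b}$ is a quotient of $K(\Z(b),2b)$ by itself, so (A) and
Lemma~\ref{fibration}(2) settle the case $a=2b$. Lemma~\ref{fibration}(1) and
(C) then settle all $a>b$. For $a=b$ we must check that $\tM(K^{b,b})$ is
$1$-effective.

Let $F(Y)$ be the presheaf of effective finite correspondences to $Y$.
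Translation gives a map $\A^1\times F(\Gm\times Y)\to F(\A^1\times Y)$. Its
pullback to a smooth scheme $X$ is a dense open subset of $X\times\A^1$, so it
is invertible in $\cD_1$. Hence so is $F(\{1\}\times Y)\to F(\Gm\times Y)$.
Morphisms of commutative monoids which are invertible in $\cD_1$ are stable
under bar constructions. Take $Y=\Gm^{b-1}$ and form the quotient, the group
completion and the reduction modulo $\ell$. We obtain a space with trivial
reduced motive in $\cD_1$, and $K^{b,b}$ is a retract of its motivic
localization.

\section{Operations on smooth varieties}\label{s4}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $k$ be any field and $\ell$ a prime number. Let $b\geq1$ and $a\leq2b$. Let
$I\subset\Hss(K^{a,b})$ be the ideal generated by the classes of positive Chow
degree. The map
\[\bigl(\Hss(K^{a,b})/I\bigr)^{c,d}\longrightarrow\Op_{a,b}^{c,d}\]
is bijective in each of the following cases:
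\begin{enumerate}
\item[(1)] $k$ has characteristic $\ell$;
\item[(2)] $\ell$ is invertible in $k$, and $a\leq b$, or $a=2b$, or
$d<\ell b$.
\end{enumerate}
If $a\leq b$, then $I=0$.
\end{theorem}

Until \S\ref{end}, we assume that $k$ is perfect and infinite and that
$b<a\leq2b$. We put $K=K^{a,b}$ and $j=2b-a$.

\subsection{An ind-smooth cover}

By (B), $\HH$ is the Koszul complex $\MGL/(\ell,x_1,x_2,\dots)$. Let
$G_0\to G_1\to\cdots$ be its Koszul filtration, with $G_{-1}=0$. Then
$G_i/G_{i-1}=\Sigma^iP_i$, where $P_i$ is a sum of modules
$\Sigma^{2e,e}\MGL$, and each $e\geq0$ occurs finitely often in all. Define
\[W=\Omega^\infty\Sigma^{a,b}G_j,\qquad
W'=\Omega^\infty\Sigma^{a-1,b}(\HH/G_j),\qquad
W''=\Omega^\infty\Sigma^{2b,b}P_{j+1}\;.\]
There are a principal fibration $W'\to W\to K$ and an infinite loop map
$W''\to W'$.

\begin{proposition}\label{cover}
These three spaces are of Tate type. The spaces $W$ and $W''$ are ind-smooth.
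The vector space $h(W')$ has Chow degrees $\geq0$, and $h(W'')$ surjects onto
its part of Chow degree $0$. For $X$ smooth, $[X,W]\to H^{a,b}(X)$ is
surjective.
\end{proposition}

The first assertion is Corollary~\ref{cells}. For $i\leq j$, the summands of
$\Sigma^{a+i,b}P_i$ have the form $\Sigma^{2n+i',n+i'}\MGL$ with
$i'=j-i\geq0$ and $n\geq a-b\geq1$. So $\Omega^\infty\Sigma^{a+i,b}P_i$ is
admissible by Theorem~\ref{cobordism}, and so is $W''$. By
Corollary~\ref{extension} and descending induction on $i$, the spaces
$\Omega^\infty\Sigma^{a,b}(G_j/G_{i-1})$ are ind-smooth. The last one is $W$.

The cells of $\Sigma^{a-1,b}(\HH/G_j)$ have Chow degrees $\geq0$. So do the
cells of the fibre of the map from $\Sigma^{2b,b}P_{j+1}$ to this module. The
assertions on $h(W')$ thus follow from Corollary~\ref{cells} and
Lemma~\ref{fibration}(2). Finally, the cells of $\Sigma^{a,b}(\HH/G_j)$ have
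positive Chow degrees. By (B), every map from $X_+$ to this module is zero,
which gives the surjectivity.

\subsection{The Hopf algebra $h(K)$}

The vector spaces $h(K)$, $h(W)$, $h(W')$ and $h(W'')$ are graded-commutative
Hopf algebras, connected for the weight grading. We use the following form of
the Milnor--Moore theorem \cite[\S4]{milnor-moore}. Such a Hopf algebra
$\mathsf A$ is free over any Hopf subalgebra $\mathsf A'$, and every
$\mathsf A'$-linear graded retraction $r$ gives a bijection
\begin{equation}\label{mm}
(r\otimes\mathrm{pr})\circ\Delta\colon\mathsf A\longrightarrow
\mathsf A'\otimes(\mathsf A\otimes_{\mathsf A'}\Fl)\;.
\end{equation}

Let $\sP\subset h(W)$ be the image of $h(W'')$. It is a Hopf subalgebra,
concentrated in Chow degree $0$ by Proposition~\ref{represent} and
Corollary~\ref{cells}. Put $\sB=h(W)\otimes_\sP\Fl$.

\begin{proposition}\label{hopf}
There is an isomorphism of algebras $h(K)\simeq\sB\otimes\sS$, where the
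augmentation ideal of $\sS$ has positive Chow degrees. The map $h(W)\to h(K)$
is the projection onto $\sB\otimes1$.
\end{proposition}

Consider the morphism of commutative algebra objects
$R=\gr M(W')\to\gr M(W)$. For the Chow degree, the source is connective by
Proposition~\ref{cover}, and the target is coconnective by
Proposition~\ref{represent}. The morphism factors through the connective cover
of the target, which is discrete. Hence it factors through the image of
$\pi_0R$, which is $\sP$. Therefore
\[\gr M(K)=\gr M(W)\otimes_R\one=\gr M(W)\otimes_\sP(\sP\otimes_R\one)\;.\]
Put $\sS=\pi_\star(\sP\otimes_R\one)$. It has Chow degrees $\geq0$. Its part of
degree $0$ is $\Fl$, because $\pi_0R\to\sP$ is surjective. In particular $\sP$
acts on $\sS$ through its augmentation. Since $h(W)$ is free over $\sP$, we
obtain $h(K)=h(W)\otimes_\sP\sS=\sB\otimes\sS$.

\subsection{Descent}

Suppose that $M(K)$ is split in $\cD_N$. Let $M_\sB$ be the split object with
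$\gr M_\sB=\sB$ in weights $<N$. Choose $\kappa\colon M(K)\to M_\sB$ lifting
the projection $\sB\otimes\sS\to\sB$.

\begin{proposition}\label{descent}
For $L\in\cD_N$, composition with $\kappa$ identifies $\Hom(M_\sB,L)$ with the
set of natural transformations $H^{a,b}\to\Hom(M(-),L)$ on smooth affine
schemes.
\end{proposition}

We first show that $M(W)$ is split. By Lemma~\ref{top}, a $\sP$-linear
retraction $h(W)\to\sP$ lifts to a morphism from $M(W)$ to a split object
$M_\sP$. Together with $\kappa$ and the diagonal of $W$, it gives a morphism
$M(W)\to M_\sP\otimes M_\sB$. This is an isomorphism on $\gr$ by \eqref{mm},
hence an isomorphism.

We can thus choose $\iota\colon M_\sB\to M(W)$ lifting a linear section of
$h(W)\to\sB$. The composite $M_\sB\to M(W)\to M(K)\to M_\sB$ is the identity on
$\gr$, so it is invertible. The action of $W''$ on $W$ gives a morphism
\begin{equation}\label{onto}
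M_\sB\oplus\bigl(\tM(W'')\otimes M(W)\bigr)\longrightarrow M(W)\;.
\end{equation}
Its source is split, as $h(W'')$ is concentrated in one Chow degree and
Lemma~\ref{top} applies. It is surjective on $\gr$, so it has a section.

Now let $\varphi$ be a natural transformation. By
Proposition~\ref{represent}, its composite with $[-,W]\to H^{a,b}$ is a
morphism $\varphi_W\colon M(W)\to L$. This morphism determines $\varphi$, by
the last assertion of Proposition~\ref{cover}. Since $W''\to K$ is null, we
have $\varphi_W(x+y)=\varphi_W(x)$ for $x\in[X,W]$ and $y\in[X,W'']$. Apply
Proposition~\ref{represent} to the ind-smooth space $W''\times W$. It shows
that $\varphi_W$ vanishes on the second summand of \eqref{onto}. So
$\varphi\mapsto\varphi_W\circ\iota$ is injective. The composite of this map
with $\theta\mapsto\theta\circ\kappa$ is a bijection of $\Hom(M_\sB,L)$, so
both maps are bijective.

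\begin{proposition}\label{split}
Over the prime field, $M(K)$ is split in $\cD_N$ if the characteristic is
$\ell$, or if $a=2b$, or if $N\leq\ell b$.
\end{proposition}

Over the field $\Fl$, the ring $\Hss$ of the point is reduced to $\Fl$
\cite{geisser-levine}. So all objects of $\cT_N$ are split. If $\ell$ is
invertible and $a=2b$, the assertion is in (A).

Let $N\leq\ell b$. By (C), the $\ell$-th tensor power of $\tM(K^{a,b})$
vanishes in $\cD_N$. Let $\pi$ be the projector of $M(K^{a,b})$ onto
$\tM(K^{a,b})$, and let $*$ denote convolution. The Eulerian idempotent
$\sum_{0<r<\ell}(-1)^{r-1}\pi^{*r}/r$ is defined; call its image $Q_a$. Only
integers less than $\ell$ have to be inverted, so the usual characteristic zero
argument applies. It shows that $h(K^{a,b})$ is the free graded-commutative
algebra on $\gr Q_a$ in weights $<N$.

In these weights, the bar spectral sequence for $h(K^{a+1,b})$ starts from the
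free algebra on $\gr Q_a[1]$. It is generated in filtration $1$, so it
degenerates. Thus the suspension $Q_a[1]\to Q_{a+1}$ is an isomorphism. It
follows that $Q_a$ is a shift of a summand of $M(K^{2b,b})$, so it is split.
The monomials in its summands then split $M(K^{a,b})$.

\subsection{End of the proof of Theorem~\ref{main}}\label{end}

Now $k$ is arbitrary. We may assume $d\geq0$, and we put $N=d+1$. In
characteristic zero, let $k_1=\mathbf Q(\mu_\ell)$. Otherwise, let $k_1$ be the
union of the extensions of the prime field of degree prime to $\ell$. The field
$k_1$ is perfect and infinite, and it contains the $\ell$-th roots of unity.
Let $k'$ be a compositum of $k$ and $k_1$.

\paragraph{From $k_1$ to $k'$.} Let $L$ be the direct image of
$\Sigma^{c,d}\HH$ along $\Spec k'\to\Spec k_1$. It is right orthogonal to the
$N$-effective objects, so it defines an object of $\cD_N$. By continuity, every
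class in $H^{a,b}$ of a smooth affine $k'$-scheme is pulled back from a smooth
affine $k_1$-scheme. So an operation over $k'$ is determined by the
transformation $H^{a,b}\to\Hom(M(-),L)$ which it induces over $k_1$. We can
therefore apply Propositions~\ref{represent} and~\ref{descent} to operations
over $k'$.

\paragraph{From $k'$ to $k$.} The field $k'$ is a countable union of finite
separable extensions of $k$ of degree prime to $\ell$. By continuity, an
operation over $k$ extends to $k'$. The normalized transfers give a retraction
of $\Hss(\mathcal X)\to\Hss(\mathcal X_{k'})$ which is natural in the motivic
space $\mathcal X$. If an operation is induced over $k'$ by a class on
$K^{a,b}$, it is thus induced over $k$ by the transfer of that class.

\paragraph{The case $a\leq b$.} In characteristic $\ell$, the space $K^{a,b}$
is a point for $a<b$ \cite{geisser-levine}. If $\ell$ is invertible, then over
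$k_1$ it is a point for $a<0$, a finite set for $a=0$, and $K^{a,a}$ for
$a\geq1$ \cite{voevodsky-bk}. In all cases it is ind-smooth and of Tate type
over $k_1$, by Proposition~\ref{diagonal} and Corollary~\ref{emtate}. By
Proposition~\ref{represent}, the map $H^{c,d}(K^{a,b})\to\Op_{a,b}^{c,d}$ is
bijective over $k'$, hence over $k$. In particular $I=0$.

\paragraph{The case $a>b$.} By Proposition~\ref{split}, $M(K)$ is split in
$\cD_N$ over the prime field. The vector space $h(K)$ is unchanged by extension
to $k_1$. So we can choose $\kappa$ over the prime field. Let
$\beta_r\in\Hss(K)$ be its components. Also choose classes $z_0=1,z_1,\dots$
over the prime field which lift a homogeneous basis of the dual of the quotient
$\sS$ of $h(K)$, in weights $<N$. The $z_s$ with $s>0$ have positive Chow
degree.

By \eqref{mm} for $\sB\subset h(K)$, the products $\beta_rz_s$ form a basis of
$\Hss(K)$ over $\Hss(k)$ in weights $<N$. Hence the $\beta_r$ span
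$\Hss(K)/I$ in these weights. By Proposition~\ref{descent}, they form a basis
of the operations over $k'$. By restriction and transfer, they form a basis of
the operations over $k$. This proves the theorem.

\section{Endomorphisms of the motivic cohomology spectrum}\label{s5}

Theorem~\ref{main} strengthens \cite[Théorème~6.2]{riou} in the stable range
too. Fix $j\geq0$, and let $t\in H^{2,1}(\PP^1)$ be the class of a point. A
\emph{stable family on the line $j$} of bidegree $(c,d)$ is a family of
operations $\varphi_b\in\Op_{2b-j,b}^{2b-j+c,b+d}$ such that
$\varphi_{b+1}(x\times t)=\varphi_b(x)\times t$.

\begin{corollary1}
Let $k$ be any field, and let $j>d\geq0$. Then $\Hom(\HH,\Sigma^{c,d}\HH)$ is
the group of stable families on the line $j$ of bidegree $(c,d)$. In
particular, $\HH$ has no nonzero stably phantom endomorphism.
\end{corollary1}

For $b>j$, put $M_b=\Sigma^{j-2b,-b}\tM(K^{2b-j,b})$. By (C) and
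Corollary~\ref{emtate} over the prime field, these are compact objects of
$\cD_{d+1}$. Their colimit is $\HH\wedge\HH$. By the structure of the dual
Steenrod algebra \cite{voevodsky-em,hko,bh}, this colimit is a finite split
object of $\cD_{d+1}$, with Chow degrees at most $d+1\leq j$. So the system
$(M_b)$ is essentially constant, and $M_b\to M_{b'}$ factors through
$\HH\wedge\HH$ for large $b'$.

In weights $\leq b'+d<2b'$, products of two reduced classes on $K^{2b'-j,b'}$
vanish. In these weights, $I$ is therefore spanned over $\Hss(k)$ by the
classes on $M_{b'}$ of Chow degree $>j$. These classes vanish on
$\HH\wedge\HH$, hence on $M_b$. Thus the ideals $I$ form an essentially zero
projective system. Since $b+d<\ell b$, Theorem~\ref{main} identifies the group
of stable families with $\lim_bH^{c,d}(M_b)=\Hom(\HH,\Sigma^{c,d}\HH)$.

\appendix
\section{Logarithmic forms}

Let $k$ be perfect of characteristic $\ell$, and let $C$ be the Cartier
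operator. Let $\nu$ be the sheaf of closed $b$-forms fixed by $C$. It is an
$\A^1$-invariant sheaf of sets on smooth schemes.

\begin{proposition1}\label{log}
The sheaf $\nu$ is ind-smooth.
\end{proposition1}

We use the following lemma. The last step of its proof is the rigidity argument
of \cite{cmm}.

\begin{lemma1}\label{forms}
Let $B$ be smooth and affine. Let $Z\subset B$ be a finite union of smooth
closed subschemes $Z_i$ which, étale-locally, are coordinate subspaces for one
system of coordinates. Then every family $\omega_i\in\nu(Z_i)$ which agrees on
intersections extends to a section of $\nu$ on an affine étale neighbourhood
of $Z$.
\end{lemma1}

Let $J$ be the ideal of $Z$. Let $\overline\Omega^\bullet$ be the complex of
compatible families of forms on the $Z_i$, and let $\cK^\bullet$ be the kernel
of $\Omega_B^\bullet\to\overline\Omega^\bullet$. On affine space, grade forms by
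monomials, giving $dx_e$ the degree of $x_e$. Then $\overline\Omega^\bullet$ is
the sum of the pieces whose variables all belong to one $Z_i$, and
$\cK^\bullet$ is the sum of the other pieces.

Two facts follow. First, closed forms on $B$ surject onto closed families.
Second, $C$ maps the closed forms of $\cK^b$ into $\cK^b$, and it maps the
closed forms of $J\Omega^b$ onto $\cK^b$. For the latter, use
$C(x^{\ell\alpha}\,d\log x_E)=x^\alpha\,d\log x_E$. Both facts concern maps of
coherent sheaves on the Frobenius twist of $B$. They can therefore be checked
étale-locally, and they then hold for global sections.

Lift the family to a closed form $\omega$ on $B$. Then
$(1-C)\omega\in\cK^b$. We must write it as $(1-C)\eta$ on an étale
neighbourhood, with $\eta\in\cK^b$ closed. By the second fact, it suffices to
do this for a form $y\,dg_1\cdots dg_b$ with $y\in J$. Put $g=g_1\cdots g_b$.
The equation $x^\ell g^{\ell-1}-x=y$ is étale, so it has a solution $x\in J$ on
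an affine étale neighbourhood of $Z$. The form
$\eta=x^\ell g^{\ell-1}dg_1\cdots dg_b$ is as required. This proves the lemma.

\medskip

We prove the proposition by induction on the cells of a finite colimit, using
that $\nu$ is discrete. Cells of dimension $0$ are handled by disjoint union.
Let $A$ and $X$ be smooth and affine, let $\omega\in\nu(A)$, and consider a map
from a sphere to $(\Sing A)(X)$ on which $\omega$ takes a constant value
$\omega_0\in\nu(X)$. We need a morphism $A\to A'$ of smooth affine schemes,
such that $\omega$ extends to $A'$ and the map becomes null-homotopic.

Triangulate the sphere so that the map is simplicial. The triangulation
defines a union of faces $\Sigma$ of some $\Delta^r$, and the map becomes a
morphism $v\colon Y=X\times\Sigma\to A$. As $A$ is smooth, $v$ extends to an
affine étale neighbourhood $Y'$ of $Y$ in $X\times\Delta^r$. Apply
Lemma~\ref{forms} to
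\[(Y'\times0)\cup(Y\times\A^1)\cup(Y'\times1)\subset Y'\times\A^1\;,\]
with the form $v^\star\omega$ on the first piece and $\omega_0$ on the others.
We get a smooth affine neighbourhood $B$ carrying a section of $\nu$.

Choose a closed immersion $\iota\colon Y'\to\A^s$. Glue $A\times\A^s$ to $B$
along $Y'\times0$ by $(v,\iota)$, and glue $X\times\A^s$ to $B$ along
$Y'\times1$ by $(\mathrm{pr},\iota)$. Embed the result in an affine space. At
most two of its three smooth pieces meet at any point, and their intersection
is smooth. So Lemma~\ref{forms} applies again and gives $A'$. In $A'$, the map
$(v,0)$ is homotopic in turn to $(v,\iota)$, to $(\mathrm{pr},\iota)$ and to
the constant map $(\mathrm{pr},0)$.

\begin{thebibliography}{99}\small
\bibitem{abh} A. Asok, T. Bachmann and M. J. Hopkins, \emph{On
$\PP^1$-stabilization in unstable motivic homotopy theory}, arXiv:2306.04631.
\bibitem{ahw} A. Asok, M. Hoyois and M. Wendt, \emph{Affine representability
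results in $\A^1$-homotopy theory, I}, Duke Math. J. 166 (2017).
\bibitem{bh} T. Bachmann and M. J. Hopkins, \emph{Motivic Eilenberg--Mac Lane
spaces at the characteristic}, arXiv:2611.02320.
\bibitem{bhatt-mathew} B. Bhatt and A. Mathew, \emph{The arc-topology}, Duke
Math. J. 170 (2021).
\bibitem{cmm} D. Clausen, A. Mathew and M. Morrow, \emph{$K$-theory and
topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34 (2021).
\bibitem{ehik} E. Elmanto, M. Hoyois, R. Iwasa and S. Kelly, \emph{Milnor
excision for motivic spectra}, J. reine angew. Math. 779 (2021).
\bibitem{ehksy} E. Elmanto, M. Hoyois, A. A. Khan, V. Sosnilo and M. Yakerson,
\emph{Modules over algebraic cobordism}, Forum Math. Pi 8 (2020).
\bibitem{gabber} O. Gabber, \emph{Affine analog of the proper base change
theorem}, Israel J. Math. 87 (1994).
\bibitem{geisser-levine} T. Geisser and M. Levine, \emph{The $K$-theory of
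fields in characteristic $p$}, Invent. Math. 139 (2000).
\bibitem{hoyois} M. Hoyois, \emph{From algebraic cobordism to motivic
cohomology}, J. reine angew. Math. 702 (2015).
\bibitem{hko} M. Hoyois, S. Kelly and P. A. Østvær, \emph{The motivic Steenrod
algebra in positive characteristic}, J. Eur. Math. Soc. 19 (2017).
\bibitem{htt} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170,
2009.
\bibitem{sag} J. Lurie, \emph{Spectral algebraic geometry}, 2018.
\bibitem{milnor-moore} J. Milnor and J. Moore, \emph{On the structure of Hopf
algebras}, Ann. of Math. 81 (1965).
\bibitem{quillen} D. Quillen, \emph{Projective modules over polynomial rings},
Invent. Math. 36 (1976).
\bibitem{riou-rr} J. Riou, \emph{Algebraic $K$-theory, $\A^1$-homotopy and
Riemann--Roch theorems}, J. Topol. 3 (2010).
\bibitem{riou} J. Riou, \emph{Opérations de Steenrod motiviques},
arXiv:1207.3121.
\bibitem{spitzweck} M. Spitzweck, \emph{Relations between slices and quotients
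of the algebraic cobordism spectrum}, Homology Homotopy Appl. 12 (2010).
\bibitem{vishik1} A. Vishik, \emph{Stable and unstable operations in algebraic
cobordism}, Ann. Sci. Éc. Norm. Supér. 52 (2019).
\bibitem{vishik2} A. Vishik, \emph{Operations and poly-operations in algebraic
cobordism}, Adv. Math. 366 (2020).
\bibitem{voevodsky-em} V. Voevodsky, \emph{Motivic Eilenberg--MacLane spaces},
Publ. Math. IHÉS 112 (2010).
\bibitem{voevodsky-bk} V. Voevodsky, \emph{On motivic cohomology with
$\Z/l$-coefficients}, Ann. of Math. 174 (2011).
\bibitem{wilson} W. S. Wilson, \emph{The $\Omega$-spectrum for Brown--Peterson
cohomology, I}, Comment. Math. Helv. 48 (1973).
\end{thebibliography}

\end{document}
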